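# Smooth crossed products determine minimal diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phillips constructed minimal diffeomorphisms that are not flip conjugate but have isomorphic C\*-crossed products, and asked whether this can also happen for smooth crossed products. We prove that two tempered minimal diffeomorphisms have \*-isomorphic smooth crossed products if and only if they are smoothly flip conjugate. No Diophantine or ergodic hypothesis is needed. We also show that the C\*-algebraic phenomenon is universal. Every uniquely ergodic minimal homeomorphism of a closed connected manifold of dimension at least two shares its crossed product with continuum many pairwise non-orbit-equivalent minimal homeomorphisms of that manifold.

## 1. Introduction

Manifolds are smooth, closed and of positive dimension. Put $\langle n\rangle=1+|n|$ and $C^*(h)=C(M)\rtimes_h\mathbb Z$. A diffeomorphism $h$ of $M$ is *tempered* if for each $m$ there are $C_m$ and an integer $p_m\ge0$ with
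$$\|f\circ h^n\|_{C^m}\le C_m\langle n\rangle^{p_m}\|f\|_{C^m}\qquad(f\in C^\infty(M),\ n\in\mathbb Z).$$
Its *smooth crossed product* $A_h\subset C^*(h)$ is the Fréchet \*-algebra of series $a=\sum a_nU^n$, where $UfU^*=f\circ h^{-1}$, for which all the norms $\|a\|_{m,l}=\sum\langle n\rangle^l\|a_n\|_{C^m}$ are finite.

### Previous results

Phillips [P1] gave four kinds of examples of minimal diffeomorphisms that are not orbit equivalent but have isomorphic C\*-algebras. Work of Lin–Phillips, Toms–Winter and Lin has since classified these algebras by the Elliott invariant, for minimal homeomorphisms of all finite-dimensional compact metric spaces; see [L]. On the Cantor set, every such algebra arises with every entropy, by Giordano–Putnam–Skau, Boyle–Handelman and Sugisaki; see [P1, §1]. Itzá-Ortiz [I] found examples of different entropies on connected one-dimensional spaces.

Phillips asked whether isomorphism of smooth crossed products of tempered minimal diffeomorphisms implies flip conjugacy [P2, Question 3.8]. He suspected that it does not, even for topological flip conjugacy. The cases of his Furstenberg transformations of $\mathbb T^2$ and $\mathbb T^3$ are left open in [P1]. Liu [Li1, Li2] distinguished certain smooth crossed products, on spheres of different dimensions and on $S^3\times S^6\times S^8$, by cyclic cohomology. Smooth noncommutative tori have their own classification theory; see [EL]. The general rigidity theorems that I know assume either that the isomorphism preserves the function algebra (Tomiyama; see [P1, §1]), or that it is isometric for a Banach norm such as the $\ell^1$-norm [GR].

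### New results

**Theorem A.** For tempered minimal diffeomorphisms $h$ of $M$ and $g$ of $N$, the following are equivalent.

1. There is a diffeomorphism $\psi:M\to N$ with $\psi h\psi^{-1}=g^{\pm1}$.
2. $A_h$ and $A_g$ are isomorphic as topological \*-algebras.
3. Some \*-isomorphism $C^*(h)\to C^*(g)$ maps $A_h$ onto $A_g$.

This answers Phillips's question for \*-isomorphisms, with a smooth conjugacy. Isomorphisms that ignore the involution are not treated here.

**Theorem B.** Let $M$ be connected, with $\dim M\ge2$, and let $h$ be any minimal homeomorphism of $M$ with finitely many ergodic measures. There are continuum many minimal homeomorphisms $f$ of $M$, pairwise not topologically orbit equivalent, with $C^*(f)\cong C^*(h)$. If $h$ is uniquely ergodic and has zero entropy, every entropy in $[0,\infty]$ occurs among them.

Thus $C^*(h)$ has continuum many nonconjugate Cartan subalgebras with spectrum $M$, by [P1, Proposition 1.12]. The dimension bound is sharp, since minimal circle homeomorphisms with isomorphic C\*-algebras are flip conjugate. Theorem B produces homeomorphisms, but there are also smooth families.

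**Corollary C.** For every Liouville number $\theta$ there is a smooth function $r:\mathbb R/\mathbb Z\to\mathbb R$ with the following property. The tempered minimal diffeomorphisms
$$h_t(x,y)=(x+\theta,\ y+x+t\,r(x)),\qquad t\ge0,$$
all have the same C\*-algebra. No two of them are topologically orbit equivalent, and no two have \*-isomorphic smooth crossed products.

Theorem A likewise separates the smooth crossed products in the first two examples of [P1].

### Method

We show that the generator of the dual circle action is intrinsic, up to sign and limits of inner derivations. Approximating one generator by inner perturbations of the other gives self-adjoint operators with simple, uniformly separated eigenvalues. Their eigenstates converge to point evaluations, and these define $\psi$. The perturbing elements may have arbitrarily large norm, so all estimates must depend only on the derivations they induce.

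Several ideas are borrowed. The Fourier decomposition of derivations follows Bratteli–Elliott–Jorgensen (see [EL]), and the index in Lemma 3.1 is Kitaev's flow of a unitary. Section 4 is in the spirit of Blackadar–Cuntz differential seminorms. Section 5 combines Kato's adiabatic transport and the Hastings–Wen quasi-adiabatic generator with Ingham's use of compactly supported functions biorthogonal to exponentials.

## 2. Preliminaries

Let $h$ be tempered and minimal, so that it has no periodic points. Put $A=A_h$, and write $\|\cdot\|$ for the C\*-norm.

**Norms.** We have $\|ab\|_{m,l}\le C\|a\|_{m,l+p_m}\|b\|_{m,l}$. The operator norms of left multiplication therefore give increasing submultiplicative norms $\|\cdot\|_r$ defining the topology. In particular, linear differential equations in $A$ and in $C^\infty(M,A)$ are solved by their Dyson series.

**Generators.** Fix an embedding $F=(F_1,\dots,F_d):M\to(0,1)^d$. Put
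$$u_j=e^{iF_j},\qquad \mathcal G=\{u_1^{\pm1},\dots,u_d^{\pm1},U^{\pm1}\},\qquad u^\nu=u_1^{\nu_1}\cdots u_d^{\nu_d}U^{\nu_0}.$$
Extend functions to $(\mathbb R/2\pi\mathbb Z)^d$ using a tubular neighbourhood, and take Fourier series. This gives
$$a=\sum_{\nu\in\mathbb Z^{d+1}}\hat a(\nu)u^\nu, \tag{1}$$
where $a\mapsto\hat a$ is continuous and linear from $A$ to the rapidly decreasing sequences. Each $u^\nu$ is a word of length $|\nu|$ in $\mathcal G$, its subwords have the same form, and $\|u^\nu\|_r$ grows polynomially in $\nu$.

**Derivations.** All derivations are assumed continuous. Put $|\xi|_r=\max_{u\in\mathcal G}\|\xi u\|_r$. By (1) and the Leibniz rule, there are continuous seminorms $q_r$ with
$$\|\xi a\|_r\le|\xi|_r\,q_r(a). \tag{2}$$
Convergence and boundedness of derivations refer to the norms $|\cdot|_r$. By (2), any other presentation of $A$ as a smooth crossed product gives an equivalent system of norms.

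Call $\xi$ *Hermitian* if $\xi(a^*)=-\xi(a)^*$. If a Hermitian derivation is a limit of inner derivations $\operatorname{ad}a_n=[a_n,\cdot\,]$, we may replace each $a_n$ by its real part.

Let $E(a)=a_0$, $\delta(a)=\sum na_nU^n$ and $\gamma_t(a)=\sum e^{int}a_nU^n$.

**Representations.** On $\ell^2(\mathbb Z)$ put
$$De_k=ke_k,\qquad \pi_x(f)e_k=f(h^kx)e_k,\qquad \pi_x(U)e_k=e_{k+1}.$$
Each $\pi_x$ is faithful, and $[D,\pi_x(b)]=\pi_x(\delta b)$. Let $\mathcal H_l=\operatorname{dom}\langle D\rangle^l$ and $\mathcal S=\bigcap_l\mathcal H_l$.

For $a=a^*\in A$, put $\xi=\delta-\operatorname{ad}a$ and $H_x=D-\pi_x(a)$. Solve $\dot w_t=-iw_t\gamma_t(a)$ with $w_0=1$. Then $\beta_t=\operatorname{Ad}w_t\circ\gamma_t$ is a group of \*-automorphisms of $A$, which we call the *flow of* $\xi$. It satisfies
$$\partial_t\beta_t(b)=i\beta_t(\xi b),\qquad \pi_x(\beta_tb)=e^{itH_x}\pi_x(b)e^{-itH_x}.$$

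**Labelling eigenvalues.** Consider self-adjoint operators with compact resolvent that are unbounded above and below. An *enumeration* is a nondecreasing list $(\lambda_k)_{k\in\mathbb Z}$ of the eigenvalues, with multiplicity. Any two differ by a shift. Enumerations form a covering space for the norm resolvent topology: locally, fix a real number outside the spectrum and record the label of the first eigenvalue above it. By standard perturbation theory [K], continuation along $H+tR$, $0\le t\le1$, with $R$ bounded and self-adjoint, moves each $\lambda_k$ by at most $\|R\|$.

We always label the eigenvalues of $D+R$ by continuing $\lambda_k(D)=k$ along $D+tR$. Thus $|\lambda_k-k|\le\|R\|$. Since $D$ has compact resolvent, bounded strong convergence $R_n\to R$ implies norm resolvent convergence $D+tR_n\to D+tR$, uniformly in $t\in[0,1]$. So this labelling is continuous along bounded strongly continuous families.

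With $S=\pi_x(U)$ we have $H_{hx}=S^*H_xS-1$. The same holds with $ta$ in place of $a$, so
$$\lambda_k(H_{hx})=\lambda_{k+1}(H_x)-1, \tag{3}$$
and $S$ identifies the corresponding eigenspaces.

**Lemma 2.1.** Suppose $w\in A$ is unitary and $\varepsilon=\|\xi w-w\|\le1/8$. Then the eigenvalues of $H_x$ satisfy $|\lambda_{k+1}-\lambda_k-1|\le\varepsilon$. For unit eigenvectors $v_k$ and $b\in A$,
$$\operatorname{dist}(\pi_x(w)v_k,\mathbb Cv_{k+1})\le2\varepsilon,\qquad \operatorname{dist}(\pi_x(b)v_k,\mathbb Cv_k)\le2\|\xi b\|.$$

*Proof.* We have $\pi_x(w)^*H_x\pi_x(w)=H_x+1+R$ with $\|R\|\le\varepsilon$. So there is an integer $J$ with $|\lambda_{k+J}-\lambda_k-1|\le\varepsilon$ for all $k$. Iterating, and using that $\lambda_k-k$ is bounded, gives $|J-1|\le\varepsilon$. Hence $J=1$. The remaining claims follow from the spectral gaps and the identities
$$(H_x-\lambda_k-1)\pi_x(w)v_k=\pi_x(\xi w-w)v_k,\qquad (H_x-\lambda_k)\pi_x(b)v_k=\pi_x(\xi b)v_k.\qquad\square$$

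In this situation we call $b\mapsto\langle\pi_x(b)v_0,v_0\rangle$ the *zeroth state* of $H_x$.

## 3. The dual derivation is intrinsic

**Lemma 3.1.** For each unitary $w\in A$ there is an integer $J$ such that $\tau(w^*\delta w)=J\tau(1)$ for every continuous tracial linear functional $\tau$ on $A$.

*Proof.* Let $n\ne0$, and let $f$ be supported in an open set $O$ disjoint from $h^nO$. Then $fU^n=[\chi,fU^n]$ for any $\chi\in C_c^\infty(O)$ equal to $1$ on $\operatorname{supp}f$. Partitions of unity give $\tau=\tau\circ E$. Also, $\tau|_{C^\infty(M)}$ is $h$-invariant.

Write $w=\sum w_nU^n$ and $m_n=|w_n\circ h^n|^2$. Then $E(w^*\delta w)=\sum nm_n$. Let $P$ project onto $\ell^2(\mathbb Z_{\ge0})$. Using Hilbert–Schmidt norms, put
$$J(x)=\|P\pi_x(w)(1-P)\|_2^2-\|(1-P)\pi_x(w)P\|_2^2=-\operatorname{index}P\pi_x(w)P.$$
Explicitly,
$$J=\sum_{n>0}\sum_{j=-n}^{-1}m_n\circ h^j-\sum_{n<0}\sum_{j=0}^{-n-1}m_n\circ h^j,$$
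and this converges in $C^\infty(M)$ by temperedness. Replacing $x$ by $hx$ amounts to a rank-one change of $P$, which does not change the index. So $J$ is constant by minimality. Applying $\tau$ gives $J\tau(1)=\sum n\tau(m_n)$. $\square$

Now suppose $A=A_h=A_g$ as topological \*-algebras. Write $V,\delta',\pi'_y$ for the objects attached to $(N,g)$. The two C\*-norms agree, since each is the supremum over all continuous \*-representations.

**Proposition 3.2.** Either $h$ and $g$ are smoothly conjugate, or, after possibly replacing $h$ by $h^{-1}$, there are self-adjoint $a_n\in A$ with $\delta-\operatorname{ad}a_n\to\delta'$.

*Proof. Step 1: Fourier components.* Put $\partial_n=\frac1{2\pi}\int_0^{2\pi}e^{-int}\gamma_t\delta'\gamma_{-t}\,dt$. This derivation raises the degree in $U$ by $n$, and $\sum_{|n|\le k}\partial_n\to\delta'$.

Let $n\neq0$, and write $\partial_nf=d_n(f)U^n$ for $f\in C^\infty(M)$. Since functions commute,
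$$d_n(f)(f'\circ h^{-n}-f')=d_n(f')(f\circ h^{-n}-f).$$
As $h^n$ has no fixed points, the function
$$b_n=\frac{\sum_jd_n(F_j)(F_j\circ h^{-n}-F_j)}{|F\circ h^{-n}-F|^2}$$
is smooth. The derivation $\partial_n-\operatorname{ad}(b_nU^n)$ vanishes on $C^\infty(M)$ and sends $U$ to some $eU^{n+1}$. Applying it to $Uf=(f\circ h^{-1})U$ gives $e\cdot(f\circ h^{-n-1}-f\circ h^{-1})=0$ for all $f$, so $e=0$.

Thus $\partial_n$ is inner for $n\ne0$, and there are self-adjoint $a_n$ with
$$\xi_n:=\delta'-\operatorname{ad}a_n\to\partial_0.$$
The derivation $\partial_0$ is Hermitian and preserves degrees. So $\partial_0f=-iYf$ and $\partial_0U=cU$, for a real vector field $Y$ and a real function $c$. Differentiating $UfU^*=f\circ h^{-1}$ shows that $Y$ is $h$-invariant.

*Step 2: if $\dim M\ge2$, then $Y=0$.* Fix $y\in N$ and put $H_n=D-\pi'_y(a_n)$. Choose $k$ at which $\lambda_k(H_n)-k$ is within $1$ of its infimum. Call this eigenvalue $\mu_n$, and choose a unit eigenvector $v_n$ for it. Since $\lambda_{k+j}-\lambda_k\ge j-1$,
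$$H_n\text{ has at most }2L+1\text{ eigenvalues in }(\mu_n,\mu_n+2L),\text{ for every }L>0. \tag{4}$$
Pass to a subsequence along which the vector states of the $v_n$ converge to a state $\omega$. The $n$th state annihilates $\xi_n(A)$, so $\omega\circ\partial_0=0$. Hence $\omega$ restricts to a $Y$-invariant measure $\nu$ on $M$. Every $h^k_*\nu$ is also $Y$-invariant.

Suppose $Y\neq0$. Take a flow box $I\times\Sigma$ with coordinates $(t,z)$, where $0\in I$ and $Y=\partial_t$. Fix $0\ne\phi\in C_c^\infty(I)$ and $L>L_0:=\|\phi'\|_2/\|\phi\|_2$. Since $\dim\Sigma\ge1$, we can choose $m>2L+1$ nonzero functions $\chi_j\in C_c^\infty(\Sigma)$ with disjoint supports. By minimality there are $k_j$ with $\int|\phi\chi_j|^2\,d(h^{k_j}_*\nu)>0$. Write $\partial_0(U^{k_j})=c_jU^{k_j}$, with $c_j$ real, and set
$$B_j=\phi(t)\chi_j(z)\exp\Big(i\int_0^t(L-c_j(t',z))\,dt'\Big)U^{k_j}.$$
Then $(\partial_0-L)B_j$ is given by the same formula with $-i\phi'$ in place of $\phi$.

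A $Y$-invariant measure has the form $dt\otimes\nu'$ on the flow box, and the supports are disjoint. Hence $\|B\|_\omega=\omega(B^*B)^{1/2}$ is a norm on the span of the $B_j$, and $\|(\partial_0-L)B\|_\omega=L_0\|B\|_\omega$ there. Now
$$(H_n-\mu_n-L)\pi'_y(B)v_n=\pi'_y((\xi_n-L)B)v_n.$$
So for large $n$ there is an $m$-dimensional space whose nonzero vectors satisfy $\|(H_n-\mu_n-L)\eta\|<L\|\eta\|$. This contradicts (4).

*Step 3: the case $Y=0$.* For every $h$-invariant distribution $T$, the functional $T\circ E$ is a continuous trace. Apply Lemma 3.1 to $A_g$ and $w=U$. Since $E(U^*\delta'U)=c\circ h$, we obtain an integer $J$ with $T(c-J)=0$ for all such $T$.

By Hahn–Banach, $c-J$ is a $C^\infty$-limit of coboundaries $f_n-f_n\circ h^{-1}$. Therefore $\partial_0-J\delta=\lim\operatorname{ad}f_n$, and $\delta'-J\delta$ is a limit of inner derivations. For a tracial state $\tau$ this gives
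$$1=\tau(V^*\delta'V)=J\,\tau(V^*\delta V).$$
The last factor is an integer by Lemma 3.1, so $J=\pm1$. Replacing $h$ by $h^{-1}$ changes the sign of $\delta$. This proves the second alternative.

*Step 4: the remaining case.* The second alternative is symmetric in $h$ and $g$. So we may assume that $Y$ and the analogous vector field on $N$ are both nonzero. Both manifolds are then one-dimensional by Step 2, and both fields are nowhere zero by minimality.

In time coordinates for $Y$, the map $h$ cyclically permutes $k$ circles, and its return map is a rotation by some irrational $\theta$. So $C^*(h)$ is the algebra of $k\times k$ matrices over the rotation algebra of angle $\theta$. The same description holds for $g$. By Rieffel [R, Theorem 3], this algebra determines $k$ and $\pm\theta\bmod1$. Thus $h$ and $g$ are smoothly conjugate. $\square$

## 4. Uniform estimates

Sections 4 and 5 concern a single presentation $A=A_h$.

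Fix finitely many vector fields spanning $TM$, and let $\partial^\alpha$ denote a product of $|\alpha|$ of them. Put $P_m=m\max_{j\le m}p_j$, so that $P_m+P_{m'}\le P_{m+m'}$. For a smooth family $T=(T_x)_{x\in M}$ of operators on $\mathcal S$, define
$$[T]_{0,l}=\sup_x\|\operatorname{ad}_D^lT_x\|,\qquad [T]_{m,l}=\max_{|\alpha|=m}\sup_x\|\partial^\alpha T_x\|_{\mathcal H_{l+P_m}\to\mathcal H_l}\quad(m\ge1).$$
Order the pairs $\kappa=(m,l)$ lexicographically. This is a well-ordering. The norm of $T_x$ on $\mathcal H_l$ is at most $C_l\sum_{j\le l}[T]_{0,j}$.

For $b\in C^\infty(M,A)$, write $\pi(b)=(\pi_x(b(x)))_x$. By temperedness, each $[\pi(\cdot)]_\kappa$ is a continuous seminorm on $C^\infty(M,A)$. On $A$ these seminorms define the topology, because $\pi_x(a)e_0=(a_n(h^nx))_n$ and $h$ is tempered. For a continuous seminorm $q$ on $A$, put
$$q^{(m)}(b)=\max_{|\alpha|\le m}\sup_xq(\partial^\alpha b(x)).$$

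Consider families of representations $\Pi_x=\pi_x\circ\Theta_x$, where the $\Theta_x$ are continuous \*-automorphisms of $A$ and each map $x\mapsto\Theta_x(a)$ is smooth. Write $\Pi(b)=(\Pi_x(b(x)))_x$ and
$$X_\kappa(\Pi)=\max_{u\in\mathcal G}[\Pi(u)]_\kappa.$$
Note that $X_{0,0}=1$.

**Lemma 4.1.** Fix $\kappa=(m,l)\neq(0,0)$ and a set of such families on which $X_{\kappa'}$ is bounded for each $\kappa'<\kappa$. There is a continuous seminorm $q$ such that, for all $\Pi$ in the set and all $b\in C^\infty(M,A)$,
$$[\Pi(b)]_\kappa\le q^{(0)}(b)\,X_\kappa(\Pi)+q^{(m)}(b).$$

*Proof.* We first show that, for some $C$ and $p$,
$$[\Pi(u^\nu)]_\kappa\le C\langle\nu\rangle^p(1+X_\kappa(\Pi)). \tag{5}$$
Apply the Leibniz rule to the word $\Pi(u^\nu)$, for $\operatorname{ad}_D^l$ if $m=0$ and for $\partial^\alpha$ if $m\ge1$. There are polynomially many terms. Each is a product of a bounded number of differentiated letters and undifferentiated subwords.

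If $m=0$, the subwords are unitary. A term in which all derivatives hit one letter has norm at most $X_\kappa$. The other terms involve only $X_{0,j}$ with $j<l$.

If $m\ge1$, the case $m=0$ shows that the subwords have polynomially bounded norms on every $\mathcal H_j$. A term in which all derivatives hit one letter factors as
$$\mathcal H_{l+P_m}\to\mathcal H_{l+P_m}\to\mathcal H_l\to\mathcal H_l,$$
so its norm is at most a polynomial in $|\nu|$ times $X_{m,l}$. By superadditivity of $P_m$, the other terms are bounded using finitely many $X_{m',l'}$ with $m'<m$. This proves (5).

Now differentiate $\Pi_x(b(x))=\sum_\nu\widehat{b(x)}(\nu)\Pi_x(u^\nu)$. Use (5) when no derivative falls on the coefficient. For the other terms, use (5) at lower indices, where $X$ is bounded. Rapid decay of the coefficients gives the result. $\square$

**Lemma 4.2.** Let $\Xi$ be a bounded set of derivations of the form $\delta-\operatorname{ad}a$ with $a=a^*$, and let $T>0$. Their flows $\beta_t$, for $|t|\le T$, are equicontinuous on $A$. Consequently, for every $b\in A$ and every continuous seminorm $q$, there are $C$ and $r$ such that
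$$q(\beta_t\eta\beta_{-t}b)\le C|\eta|_r \tag{6}$$
for all these $\beta_t$ and all derivations $\eta$.

*Proof.* Put $\Pi_t=\pi\circ\beta_t$. Then $\Pi_t(u)=\pi(u)+i\int_0^t\Pi_s(\xi u)\,ds$. Suppose the $X_{\kappa'}$ with $\kappa'<\kappa$ are bounded, uniformly in $\xi$ and $t$. Lemma 4.1 gives
$$X_\kappa(\Pi_t)\le X_\kappa(\pi)+C\Big|\int_0^t(1+X_\kappa(\Pi_s))\,ds\Big|.$$
By Gronwall's inequality and induction, every $X_\kappa(\Pi_t)$ is uniformly bounded. Lemma 4.1 now bounds $[\pi(\beta_tb)]_\kappa$ by a fixed continuous seminorm of $b$. This is equicontinuity, and (6) follows from (2). $\square$

## 5. Transport of eigenstates

Write $\hat\rho(\lambda)=\int\rho(t)e^{i\lambda t}dt$.

**Lemma 5.1.** There are constants $T,C_0$ and a rule assigning to each real sequence $(\lambda_k)$ with $\lambda_{k+1}-\lambda_k\ge1/2$ a real odd function $\rho$, supported in $[-T,T]$, such that $\|\rho\|_\infty\le C_0$ and
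$$\hat\rho(\lambda_k-\lambda_j)=\frac{i}{\lambda_k-\lambda_j}\qquad(j\in\{0,1\},\ k\ne j).$$
Suppose that $\lambda_{k+1}-\lambda_k=\Delta(h^kx)$ with $\Delta$ smooth. Then $\rho$ depends smoothly on $x$ and on any additional smooth parameter in $\Delta$. For $m\ge1$,
$$\max_{|\alpha|\le m}\|\partial^\alpha\rho\|_\infty\le C(1+\|\Delta\|_{C^m}),$$
where $C$ depends only on $h$, $m$ and a bound for $\|\Delta\|_{C^{m-1}}$.

*Proof.* By dilation, choose a real even $\phi\in C_c^\infty(\mathbb R)$ with $\hat\phi(0)=1$ and $|\hat\phi(\lambda)|\le(10\lambda)^{-2}$. The real matrix $\Gamma=(\hat\phi(\lambda_j-\lambda_k))_{j,k}$ satisfies $\|\Gamma-1\|\le1/2$. Each $\operatorname{ad}_D^l\Gamma$ is uniformly bounded, because $\hat\phi$ is a Schwartz function. Applying the Leibniz rule to the Neumann series shows that $\Gamma^{-1}$ is uniformly bounded on each $\mathcal H_l$.

For $j=0,1$, put
$$z^j=\Gamma^{-1}e_j,\qquad \sigma_j(t)=\phi(t)\sum_kz^j_ke^{-i(\lambda_k-\lambda_j)t}.$$
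Then $\hat\sigma_j$ is real, equals $1$ at $0$, and vanishes at $\lambda_k-\lambda_j$ for $k\ne j$. Let $\sigma$ be the convolution of the four functions $\sigma_0(\pm t),\sigma_1(\pm t)$. It is real, even and uniformly bounded, has integral $1$, and is supported in a fixed interval $[-T,T]$. Set
$$\rho(t)=1_{t>0}-\int_{-\infty}^t\sigma .$$
Then $\hat\rho(\lambda)=i(1-\hat\sigma(\lambda))/\lambda$, which proves the first assertion.

For the second, $\lambda_k-\lambda_j$ is a Birkhoff sum of $\Delta$. So its $C^m$-norm is at most $\|\Delta\|_{C^m}$ times a polynomial in $|j|+|k|$. In the chain rule, derivatives of top order occur linearly. The derivatives of $\Gamma$ also retain rapid off-diagonal decay. Hence for $|\alpha|=m$ there is $p$ with
$$\|\partial^\alpha\Gamma\|_{\mathcal H_{l+p}\to\mathcal H_l}\le C_l(1+\|\Delta\|_{C^m})\quad\text{for all }l,$$
and lower derivatives satisfy the same bound without the last factor.

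The resolvent identity shows that $z^j$ is smooth with values in $\mathcal S$. Differentiating $\Gamma z^j=e_j$ gives $\|\partial^\alpha z^j\|_{\mathcal H_l}\le C_l(1+\|\Delta\|_{C^m})$, with lower derivatives bounded. Substituting in the formulas for $\sigma_j$, $\sigma$ and $\rho$ proves the estimate. $\square$

**Proposition 5.2.** Let $(a_s)$ be a smooth path of self-adjoint elements of $A$, indexed by $[0,1]$ or $[0,\infty)$. Suppose the derivations $\xi_s=\delta-\operatorname{ad}a_s$ lie in a bounded set $\Xi$, and that $\|\xi_sw-w\|\le1/8$ for a fixed unitary $w\in A$. Let $\omega_s^x$ be the zeroth state of $H_{s,x}=D-\pi_x(a_s)$, and let $b\in A$.

(a) We have $|\partial_s\omega_s^x(b)|\le C|\dot\xi_s|_r$, where $C$ and $r$ depend only on $\Xi$ and $b$.

(b) If $\int|\dot\xi_s|_r\,ds<\infty$ for every $r$, then the functions $x\mapsto\omega_s^x(b)$ form a bounded subset of $C^\infty(M)$.

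*Proof.* The resolvent $R=(H_{s,x}-\zeta)^{-1}$ is norm continuous. The identity $DR=1+(\zeta+\pi_x(a_s))R$ shows inductively that it is locally uniformly bounded on each $\mathcal H_l$. By the resolvent identity, it is then a smooth family of operators on $\mathcal S$.

The eigenvalues are simple by Lemma 2.1. Their Riesz projections $p_k$ therefore provide local unit eigenvectors that are smooth in $(s,x)$, with values in $\mathcal S$. In particular, $\Delta_s(x)=\lambda_1-\lambda_0$ is smooth. By (3), $\lambda_{k+1}-\lambda_k=\Delta_s(h^kx)$.

Let $\rho_{s,x}$ be given by Lemma 5.1, and let $\beta^s$ be the flow of $\xi_s$. Define the self-adjoint element
$$K_s(x)=-\int\rho_{s,x}(t)\,\beta_t^s(\dot a_s)\,dt\in A.$$
Since $\dot H=-\pi_x(\dot a_s)$, we have $p_k\pi_x(K_s(x))p_j=\hat\rho(\lambda_k-\lambda_j)\,p_k\dot Hp_j$. The first-order perturbation formula gives, for $j=0,1$,
$$\dot p_j=\sum_{k\ne j}\frac{p_k\dot Hp_j+p_j\dot Hp_k}{\lambda_j-\lambda_k}=i[\pi_x(K_s(x)),p_j]. \tag{7}$$
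We have no useful bound on $K_s$ itself. However, its commutators are
$$(Z_sb)(x):=-i[K_s(x),b]=-i\int_{-T}^T\rho_{s,x}(t)\,\beta^s_t\dot\xi_s\beta^s_{-t}(b)\,dt. \tag{8}$$
By (7), $\partial_s\omega_s^x(b)=\omega_s^x((Z_sb)(x))$. So (a) follows from (6) and (8).

For (b), solve $\dot W_s=iK_sW_s$, $W_0=1$, in $C^\infty(M,A)$. The solution is unitary. Put
$$\Pi_{s,x}(b)=\pi_x(W_s(x)^*\,b\,W_s(x)),\qquad\text{so that}\qquad\partial_s\Pi_s(u)=\Pi_s(Z_su).$$
On the members of a finite cover of $M$ by closed balls, fix smooth unit eigenvectors $v_0(x),v_1(x)$ of $H_{0,x}$. By (7), $\pi_x(W_s(x))v_j(x)$ is the $j$th eigenvector of $H_{s,x}$ for $j=0,1$. Hence
$$\omega_s^x(b)=\langle\Pi_{s,x}(b)v_0,v_0\rangle,\qquad \Delta_s(x)=\frac{\langle\Pi_{s,x}(\xi_sw)v_0,v_1\rangle}{\langle\Pi_{s,x}(w)v_0,v_1\rangle}. \tag{9}$$
By Lemma 2.1, the denominator has modulus at least $1/2$.

We prove by induction on $\kappa=(m,l)$ that $X_\kappa(s)=X_\kappa(\Pi_s)$ is bounded in $s$. Assume this for all $\kappa'<\kappa$, and take $q$ from Lemma 4.1.

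Suppose first that $m\ge1$. The elements $\xi_sw$ form a bounded set. So (9), Lemma 4.1 and the quotient rule give
$$\|\Delta_s\|_{C^{m-1}}\le C,\qquad\|\Delta_s\|_{C^m}\le C(1+X_{m,0}(s))\le C'(1+X_\kappa(s)).$$
For the last inequality, either $l=0$, or $X_{m,0}$ is already known to be bounded. Lemma 5.1, (6) and (8) now give, for some $r$ and all $u\in\mathcal G$,
$$q^{(0)}(Z_su)\le C|\dot\xi_s|_r,\qquad q^{(m)}(Z_su)\le C|\dot\xi_s|_r(1+X_\kappa(s)).$$
If $m=0$, these two bounds follow directly from $\|\rho\|_\infty\le C_0$.

In both cases, Lemma 4.1 yields
$$X_\kappa(s)\le X_\kappa(0)+C\int_0^s|\dot\xi_{s'}|_r\,(1+X_\kappa(s'))\,ds'.$$
The function $X_\kappa$ is continuous, so Gronwall's inequality completes the induction. Assertion (b) follows from Lemma 4.1 and (9). $\square$

## 6. Proof of Theorem A

Condition 1 clearly implies condition 3, and condition 3 implies condition 2 by the closed graph theorem. Assume condition 2, and identify $A_h=A_g=A$.

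By Proposition 3.2, we may assume that $\delta-\operatorname{ad}a_n\to\delta'$. Pass to a subsequence with $|\delta-\operatorname{ad}a_n-\delta'|_n\le2^{-n}$. Join consecutive $a_n$ by segments, parametrized monotonically and smoothly with flat endpoints. After discarding an initial interval, we have a smooth path $\xi_s=\delta-\operatorname{ad}a_s$, $s\ge0$, with
$$\xi_s\to\delta',\qquad\int_0^\infty|\dot\xi_s|_r\,ds<\infty\ \text{ for all }r,\qquad\|(\xi_s-\delta')U\|,\ \|(\xi_s-\delta')V\|\le\tfrac1{16}.$$

**Construction of $\psi$.** Apply Proposition 5.2 with $w=V$. By (a), $\omega_s^x(b)$ converges uniformly in $x$ as $s\to\infty$. By (b), the limit $\omega^x(b)$ is smooth in $x$.

For $f\in C^\infty(N)$ we have $\xi_sf\to0$. So Lemma 2.1 shows that $\omega^x$ is multiplicative on $C^\infty(N)$. Thus
$$\omega^x(f)=f(\psi(x))\qquad(f\in C^\infty(N))$$
for a smooth map $\psi:M\to N$.

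By (3), $\omega_s^{hx}$ is the vector state of the eigenvector $v_1$ of $H_{s,x}$. Since $\xi_sV\to V$, Lemma 2.1 gives $\omega^{hx}(f)=\omega^x(V^*fV)$. Therefore $\psi h=g\psi$.

Symmetrically, consider the path $\delta'+\operatorname{ad}a_s=\delta-(\xi_s-\delta')$, which converges to $\delta$. Apply the same argument to $A_g$, with $w=U$. The zeroth states $\tilde\omega_s^y$ of $D+\pi'_y(a_s)$ converge on $C^\infty(M)$ to evaluation at $\chi(y)$, for a smooth map $\chi:N\to M$.

**The maps are mutually inverse.** Fix $x\in M$ and $f\in C^\infty(M)$, and put $y=\psi(x)$. For $s\ge0$ and $n\in\mathbb N$, consider the path $t(a_n-a_s)$, $0\le t\le1$. Its derivations are $\delta+t(\xi_n-\xi_s)$. They lie in a bounded set independent of $n$ and $s$, and satisfy the hypothesis of Proposition 5.2 with $w=U$.

Let $\omega_{n,s}$ be the zeroth state of
$$D-\pi_x(a_n-a_s)=H_{n,x}+\pi_x(a_s).$$
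The zeroth state of $D$ sends $f$ to $f(x)$. So part (a) gives
$$|\omega_{n,s}(f)-f(x)|\le C|\xi_n-\xi_s|_r, \tag{10}$$
with $C$ and $r$ independent of $n$ and $s$.

We claim that $\omega_{n,s}(f)\to\tilde\omega_s^y(f)$ as $n\to\infty$ with $s$ fixed. Choose the phases of the eigenvectors $v_k$ of $H_{n,x}$ so that $\langle\pi_x(V)v_k,v_{k+1}\rangle>0$. Define a unitary $\Omega_n$ by $\Omega_ne_k=v_k$.

Lemma 2.1, (3) and the identity $\psi(h^kx)=g^ky$ show that
$$\Omega_n^*\pi_x(b)\Omega_n\to\pi'_y(b)\quad\text{strongly} \tag{11}$$
for $b=V^{\pm1}$ and for $b\in C^\infty(N)$. These elements generate the C\*-algebra, so (11) holds for every $b\in A$.

The operator $\Lambda_n=\Omega_n^*(H_{n,x}-\lambda_0)\Omega_n$ is diagonal, and its entries satisfy $|\lambda_k-\lambda_0-k|\le|k|\,\|\xi_nV-V\|$. Hence $\Lambda_n\to D$ in the norm resolvent sense. Together with (11) and compactness of the resolvent of $D$, this gives
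$$\Lambda_n+t\,\Omega_n^*\pi_x(a_s)\Omega_n\to D+t\,\pi'_y(a_s)$$
in the norm resolvent sense, uniformly for $t\in[0,1]$.

The enumerations converge at $t=0$, and therefore, by continuation, at $t=1$. There the zeroth eigenvalue of the limit is simple, so the zeroth eigenprojections converge in norm. With (11) for $b=f$, this proves the claim.

Letting $n\to\infty$ in (10) gives $|\tilde\omega_s^y(f)-f(x)|\le C|\delta'-\xi_s|_r$. Letting $s\to\infty$ gives $f(\chi(\psi(x)))=f(x)$. Thus $\chi\psi=\mathrm{id}$, and by symmetry $\psi\chi=\mathrm{id}$. So $\psi$ is a diffeomorphism conjugating $h$ to $g$. $\square$

## 7. Proofs of Theorem B and Corollary C

We use the following results.

- **Classification** [L, Theorem 1.1]. Crossed products by minimal homeomorphisms of infinite finite-dimensional compact metric spaces are isomorphic if their Elliott invariants are. A nonzero $K_0$-class is positive exactly when it is strictly positive on all tracial states [P3, Theorem 4.5(1)].
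- **Orbit equivalence** (Boyle–Tomiyama; see [P1, Introduction]). Topologically orbit equivalent minimal homeomorphisms of connected compact metric spaces are flip conjugate.
- **The Denjoy–Rees construction** [BCL, Theorem 1.3]. Let $h$ be a minimal homeomorphism of $M$, with $\dim M\ge2$. Let $G$ be the set of generic points of an ergodic measure $\mu$, and let $S$ be a homeomorphism of a Cantor set $C$. There are a minimal homeomorphism $f$ of $M$ and a continuous $\Phi:M\to M$ with $\Phi f=h\Phi$, such that $f$ is measurably isomorphic to
$$(G\times C,\ h\times S)\ \sqcup\ (M\setminus G,\ h)$$
outside sets that are null for every invariant measure. The map $\Phi$ is constructed as a uniform limit of homeomorphisms [BCL, §1.5].

*Proof of Theorem B.* Fix an ergodic measure $\mu$. Let $S$ be uniquely ergodic and measure-theoretically disjoint from $(h,\mu)$, and take $f$ and $\Phi$ as above.

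By disjointness, $G\times C$ carries exactly one invariant probability measure. So $f$ and $h$ have the same finite number of ergodic measures. The map $\Phi_*$ on invariant measures is an affine surjection between simplices of the same finite dimension. Hence it is a bijection.

Uniformly close maps of $M$ are homotopic, so $\Phi$ is homotopic to a homeomorphism. By the Pimsner–Voiculescu sequence and the five lemma, the unital map $C^*(h)\to C^*(f)$ induced by $\Phi$ is an isomorphism on K-theory. It also induces a bijection on tracial states, and so an isomorphism of Elliott invariants. Thus $C^*(f)\cong C^*(h)$.

Now take $S$ to be the Sturmian shift of irrational angle $\alpha$. For all but countably many $\alpha$, no $e^{2\pi in\alpha}$ with $n\ne0$ is an eigenvalue of $(h,\mu)$. For these $\alpha$ the two systems are disjoint. Indeed, in any joining, the conditional expectation onto $(M,\mu)$ of a nonconstant eigenfunction of $S$ must vanish, and the eigenfunctions of $S$ span its $L^2$-space.

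Call the resulting map $f_\alpha$. The union of its eigenvalue groups, over its finitely many ergodic measures, is countable and contains $e^{2\pi i\alpha}$. This set is a flip conjugacy invariant. So each flip conjugacy class contains $f_\alpha$ for only countably many $\alpha$, and there are continuum many classes.

Finally, suppose $h$ is uniquely ergodic with zero entropy. Let $S$ be a Jewett–Krieger model of a Bernoulli shift of entropy $t\in(0,\infty]$. Bernoulli shifts are disjoint from zero-entropy systems [F2], so the construction applies. By the variational principle, $f$ has topological entropy $t$. $\square$

*Proof of Corollary C.* Write $e(x)=e^{2\pi ix}$. Choose increasing positive integers $n_k$ with $\varepsilon_k:=|e(n_k\theta)-1|\le n_k^{-k}$, and put
$$r(x)=\sum_k\varepsilon_k\cos(2\pi n_kx).$$
This function is smooth. Every derivative of $h_t^n$ is $O(\langle n\rangle)$, so $h_t$ is tempered. It is minimal and uniquely ergodic by [F1, Theorem 2.1]. The Elliott invariant of such a Furstenberg transformation depends only on $\theta$ [P3, Example 4.9]. So the algebras $C^*(h_t)$ are all isomorphic.

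Suppose $\Psi h_t=h_{t'}^{\sigma}\Psi$ for a homeomorphism $\Psi=(\Psi_1,\Psi_2)$ and $\sigma=\pm1$. We use the following observation. Let $G:\mathbb T^2\to\mathbb C$ and $q:\mathbb T\to\mathbb T$ be continuous, with $G\circ h_t=e(q(x))G$. The Fourier coefficients of $G$ in $y$ satisfy
$$G_j(x+\theta)\,e(jx+jt\,r(x))=e(q(x))\,G_j(x).$$
So $|G_j|$ is constant, and comparing degrees gives $G_j=0$ unless $j=\deg q$.

Applied to $G=e(\Psi_1)$, this gives $\Psi_1=\sigma x+\mathrm{const}$. It then applies to $G=e(\Psi_2)$, with $q(x)=x+\sigma t'r(\sigma x+a)+\mathrm{const}$ for some $a$. So $\Psi_2=y+mx+v(x)$, for an integer $m$ and a continuous real function $v$ satisfying
$$v(x+\theta)-v(x)=\sigma t'r(\sigma x+a)-t\,r(x)+\mathrm{const}.$$
Comparing $n_k$th Fourier coefficients gives $|\hat v(n_k)|\ge|t-t'|/2$. By the Riemann–Lebesgue lemma, $t=t'$. The claim about orbit equivalence follows, and Theorem A gives the claim about smooth crossed products. $\square$
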